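\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\head}[1]{\vskip8pt\noindent{\bf #1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\begin{center}
{\Large\bf Exact Inference in Incomplete Models}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct a specification test for incomplete models, and more generally for any finite system of bounded moment inequalities, from a statistic whose conditional distribution is known exactly in finite samples. The observations receive random values and are selected by a linear program that enforces the inequalities. Given the selected observations, the shadow prices of the program follow an exponential family that depends on the data generating process only through the moments under test. The resulting test has the correct level for every sample size, every distribution and every number of inequalities. It is asymptotically equivalent to the relative entropy test with data dependent degrees of freedom, so the finite sample guarantee costs no local power against that benchmark. We give a finite sample power bound and obtain consistency against all alternatives with continuous outcomes. The method applies to models with covariates, mixed strategies and moment restrictions on latent variables.
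\end{abstract}

\noindent{\scriptsize JEL Classification: C12, C14, C52, C61}

\section*{Introduction}
An incomplete model predicts a set of outcomes for each value of its latent variables. Its empirical content is a system of inequalities, usually a very large one. The analyst does not know which of them bind, and the null distribution of the usual test statistics depends on this.

Galichon and Henry (2006) set out to build a general test that would not be conservative. They studied a Kolmogorov--Smirnov statistic on a class of sets small enough for a central limit theorem, and estimated the binding inequalities with a bandwidth. They closed by proposing two further steps: to use relative entropy as the criterion, and to replace the parametric latent distribution by moment restrictions. Later work has followed two routes.

The first route adapts to the binding inequalities and relies on a normal approximation. Andrews and Soares (2010) and Romano, Shaikh and Wolf (2014) obtain uniform asymptotic validity for a fixed number of inequalities. Andrews and Shi (2013) and Chernozhukov, Chetverikov and Kato (2019) allow many of them, and Canay (2010) proves large deviations optimality of the relative entropy criterion. Closest to the present paper, Al Mohamad et al.\ (2020) and Cox and Shi (2023) compare a likelihood ratio statistic to a chi-squared quantile whose degrees of freedom count the inequalities active in the sample. Their finite sample guarantee requires normal data with known variance.

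The second route secures finite sample validity by a bound. Li and Henry (2022) simulate from a parametric latent distribution and guard against the least favorable selection of outcomes. Kaido and Zhang (2025) combine sample splitting with Markov's inequality. For a single bounded mean, Romano and Wolf (2000) give conservative intervals that are asymptotically efficient, and Waudby-Smith and Ramdas (2024) give intervals based on betting.

We show that the conditional chi-squared test has an exact nonparametric counterpart. Theorem~1 finds the conditional distribution of the multipliers of a randomized linear program, for an arbitrary distribution of the data. Theorem~2 derives from it an exact pivot, and a test that is valid with no condition on the sample size, the number of inequalities or their covariance. Theorem~3 shows that the test is asymptotically equivalent to the conditional chi-squared test based on the binding inequalities alone. Theorem~4 bounds its power in finite samples. To our knowledge, the exact pivot is new even for moment equalities.

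Several ingredients are borrowed. Conditioning on the active constraints and on a direction comes from the normal theory just cited. Decomposing a random linear program according to its optimal basis is the device behind the density of regression quantiles in Koenker and Bassett (1978), and behind the exact results of Campi and Garatti (2008). Randomizing a convex program in order to condition on its solution is used by Tian and Taylor (2018). The new step is to arrange the program so that the observations it discards can be integrated out, leaving only their mean.

After a prelude, section~1 states the null hypothesis, section~2 introduces the linear program, section~3 studies the test and section~4 applies it. Proofs are in the appendix.

\section*{Prelude: two exact benchmarks}
Suppose first that a normal vector with identity covariance is observed, and that its mean is hypothesized to lie in a polyhedron. Project the observation on the polyhedron, and let $r\ge1$ be the rank of the constraints active at the projection. Given the projection and the direction of the residual, the length $\rho$ of the residual has density proportional to
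\[\rho^{r-1}e^{-\rho^2/2}\,e^{-c\rho}.\]
The constant $c$ is nonnegative under the null, and is zero when the active constraints bind. Hence $\rho^2$ can be compared to a $\chi^2_r$ quantile. The argument handles any number of inequalities, but it needs normality.

Suppose next that the data have an arbitrary distribution $P$, and that there is a single inequality $P(A)\le\pi$. Take a Poisson number of observations, with mean $s$, and give each an independent uniform value. Among the observations that fall in $A$, keep the $l$ most valuable. The value $w$ of the best one left out has density proportional to
\[(1-w)^l\,e^{sP(A)w},\qquad 0<w<1.\]
This is an exponential family in $P(A)$, and it yields an exact test. Note that $w$ is the shadow price of the constraint that at most $l$ observations be kept. We shall see that shadow prices have a law of this kind under any number of constraints, which lets us combine the two benchmarks.

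\section{Incomplete model specifications}
\subsection{Null hypothesis}
The observations $Y_1,\dots,Y_n$ are independent with common law $P$ on a measurable space $\mathcal Y$. We write $Pf$ for $\int f\,dP$, and $P_n$ for the empirical distribution. Given measurable functions $g_1,\dots,g_d$, we test
\[\mathrm H_0:\quad Pg_j\le0,\qquad j=1,\dots,d.\]

\head{Assumption 1:} $|g_j|\le1/4$ for all $j$.
\vskip6pt

Any bounded function can be rescaled to satisfy this. A function that is only bounded below can first be truncated from above, which preserves its inequality. Some bound is needed for nontrivial finite sample inference (Bahadur and Savage, 1956), and in incomplete models it is usually automatic. The number $d$ may exceed $n$, and the functions may be linearly dependent. We denote by $k$ the dimension of their linear span.

\subsection{Examples}
\head{Example 1: Parametric latent distribution.} A structure $(\Gamma,\nu)$ requires that $U\in\Gamma(Y)$ for a latent variable $U$ with law $\nu$. It is compatible with $P$ if and only if $P(A)\le\nu(\Gamma(A))$ for all Borel sets $A$ (Artstein, 1983; Galichon and Henry, 2006, Theorem~1). Any finite class of sets gives a system
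\[g_A=\tfrac14\,\{1_A-\nu(\Gamma(A))\}.\]
With finitely many outcomes one can use all subsets, and $k$ is at most the number of outcomes.

\head{Example 2: Covariates.} If the structure depends on a covariate $z$, take $\frac14\{1_A(y)-\nu_z(\Gamma_z(A))\}1_C(z)$ for pairs of sets $(A,C)$. The law of the covariate is unrestricted.

\head{Example 3: Moment restrictions on latent variables.} Suppose that $\nu$ is unknown, but that $\mathbb E\psi(U,Y)=0$ for a vector function with $\|\psi\|\le1$, as in Ekeland, Galichon and Henry (2010). Take $\frac14\inf_{u\in\Gamma(y)}\langle\eta,\psi(u,y)\rangle$, assumed measurable, for unit vectors $\eta$.

\head{Example 4: Mixed strategies.} Suppose that the model predicts a convex set of distributions on a finite outcome space, with support function $h$ (Beresteanu, Molchanov and Molinari, 2011). Take $\frac14\{\eta(y)-h(\eta)\}$ for functions $\eta$ with values in $[0,1]$.

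\head{Example 5: Moment equalities.} The restriction $Pg=0$ is represented by the pair $g,-g$.

\section{Empirical formulation}
\subsection{A random packing problem}
Set $g_0=0$ and $X_j=1+g_j$ for $j=0,\dots,d$. Choose $0<\kappa<\sqrt n/2$ and put
\[s=n-\kappa\sqrt n,\qquad m=n-2\kappa\sqrt n,\qquad \delta=1-m/s.\]
The choice of $\kappa$ has no bearing on validity. Independently of the data and of each other, draw
\begin{itemize}
\item a Poisson number $N$ with mean $s$;
\item values $V_1,V_2,\dots$, independent and uniform on $[0,1]$;
\item budgets $b=(b_0,\dots,b_d)$ from any distribution that has a Lebesgue density and satisfies $m\le b_0<b_j\le m+1$ for $j\ge1$.
\end{itemize}
The budgets are random only to break ties. We regard the sample as the beginning of an infinite independent sequence, so that what follows is defined for every $N$. The test will not reject when $N>n$, an event of probability at most $e^{-\kappa^2/2}$.

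Consider the linear program
\begin{equation}\label{primal}
\max_{x\in[0,1]^N}\ \sum_{i=1}^Nx_iV_i\quad\text{subject to}\quad\sum_{i=1}^Nx_iX_j(Y_i)\le b_j,\quad j=0,\dots,d.
\end{equation}
Constraint $0$ limits the size of the selected subsample to about $m$. When that constraint binds, the others require the subsample to satisfy the moment inequalities, up to rounding.

For $\lambda\in\R^{d+1}$, write $|\lambda|=\sum_{j=0}^d\lambda_j$ and $w_\lambda=\sum_{j=0}^d\lambda_jX_j$. The dual of (\ref{primal}) is
\begin{equation}\label{dual}
\min_{\lambda\in\R_+^{d+1}}D(\lambda),\qquad D(\lambda)=\sum_{i=1}^N\big(V_i-w_\lambda(Y_i)\big)_++\langle b,\lambda\rangle.
\end{equation}
Let $\hat\lambda$ be a solution. An observation is retained if its value exceeds its price $w_{\hat\lambda}(Y_i)$. Define the active constraints, the retained observations and the marginal observations by
\[J=\{j:\hat\lambda_j>0\},\quad I=\{i\le N:V_i>w_{\hat\lambda}(Y_i)\},\quad B=\{i\le N:V_i=w_{\hat\lambda}(Y_i)\}.\]

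\head{Lemma 1:} Almost surely, $\hat\lambda$ is unique, $|B|=|J|\le k+1$, and the matrix $(X_j(Y_i))_{i\in B,j\in J}$ is nonsingular. If $\delta\le1/20$, then $\PP(|\hat\lambda|\ge2/5)\le e^{-s/400}$.

\subsection{Distribution of the shadow prices}
Let $\mathcal S$ consist of $b$, $J$, and the two lists $(Y_i)_{i\in I}$ and $(Y_i)_{i\in B}$. It records neither the indices of these observations, nor $N$, nor the values $V_i$. Let
\[\Lambda_J=\{\lambda:\ \lambda_j>0\text{ for }j\in J,\ \lambda_j=0\text{ for }j\notin J,\ |\lambda|<4/5\}.\]

\head{Theorem 1:} Under assumption~1, for any $P$, conditionally on $\mathcal S$ and on the event $\{0<|\hat\lambda|<4/5\}$, the vector $\hat\lambda$ has a Lebesgue density on $\Lambda_J$ proportional to
\begin{equation}\label{law}
e^{s|\lambda|}\prod_{i\in I}\big(1-w_\lambda(Y_i)\big)\ \times\ \exp\Big(s\sum_{j\in J}\lambda_j\,Pg_j\Big).
\end{equation}

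\head{Remark 1:} The first factor is observed. The unknown distribution enters the second only through the moments of the active inequalities. Every other feature of $P$, including its covariance matrix, has been removed by conditioning.

\head{Remark 2:} For fixed $|\lambda|$, the product is proportional to $\prod_{i\in I}\{1-\sum_j\lambda_jg_j(Y_i)/(1-|\lambda|)\}$. Up to the sign and scale of the multipliers, this is the dual form of empirical likelihood (Owen, 2001). The relative entropy criterion thus arises here as an exact conditional density.

\section{Specification test}
\subsection{Finite sample analysis}
Let $r=|J\setminus\{0\}|$ be the number of active inequalities, and let $\mathcal E$ be the event $\{r\ge1,\ |\hat\lambda|<4/5\}$. On $\mathcal E$, put
\[R=\sum_{j\ge1}\hat\lambda_j,\qquad \bar g=\frac1R\sum_{j\ge1}\hat\lambda_jg_j,\qquad
\lambda^c=\begin{cases}(|\hat\lambda|,0,\dots,0)&\text{if }0\in J,\\ 0&\text{if }0\notin J.\end{cases}\]
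The ray $\lambda(\rho)=\lambda^c+\rho(\hat\lambda-\lambda^c)$ passes through $\hat\lambda$ at $\rho=1$. It lies in $\Lambda_J$ for $0<\rho<\bar\rho$, where $\bar\rho=|\hat\lambda|/R$ in the first case and $\bar\rho=4/(5R)$ in the second. Define
\[L(\rho)=\rho^{r-1}e^{s|\lambda(\rho)|}\prod_{i\in I}\big(1-w_{\lambda(\rho)}(Y_i)\big),\qquad
\pi(t)=\frac{\int_1^{\bar\rho}L(\rho)e^{sRt\rho}\,d\rho}{\int_0^{\bar\rho}L(\rho)e^{sRt\rho}\,d\rho}.\]

\head{Definition 3.1:} The $p$-value is $p=\pi(0)$ on $\mathcal E\cap\{N\le n\}$, and $p=1$ otherwise. The test of level $\alpha\in(0,1)$ rejects when $p\le\alpha$.
\vskip6pt

Computing $p$ takes one linear program and two univariate integrals.

\head{Theorem 2:} Under assumption~1, the following hold for all $n$, $d$ and $\kappa$.
\begin{itemize}
\item[(i)] For any $P$, conditionally on $\mathcal S$ and $\mathcal E$, the variable $\pi(P\bar g)$ is uniform on $[0,1]$.
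\item[(ii)] Under $\mathrm H_0$, $\PP(p\le\alpha)\le\alpha$ for all $\alpha\in(0,1)$.
\item[(iii)] Under $\mathrm H_0$, if $\delta\le1/20$, then
\[\PP(p\le\alpha)\ \ge\ \alpha\,\PP\big(r\ge1\text{ and }Pg_j=0\text{ for all }j\in J\big)-e^{-\kappa^2/2}-e^{-s/400}.\]
\end{itemize}

Part (iii) identifies the sources of conservativeness. Apart from two remainders that depend neither on $P$ nor on $d$, level goes unused only when no inequality is active or when a slack one is. With $\kappa=\log n$, the remainders vanish faster than any power of $n$.

\subsection{Asymptotic analysis}
Fix $g_1,\dots,g_d$ and a law $P$ that satisfies $\mathrm H_0$. Let $E$ and $K$ be the subspace and the convex cone of $L^2(P)$ generated by the binding functions $\{g_j:Pg_j=0\}$. Let $\Pi$ be the projection on $K$. For $\xi\in E$, let $r(\xi)$ be the dimension of the face of $K$ whose relative interior contains $\Pi\xi$, and set
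\[S(\xi)=\PP\big(\chi^2_{r(\xi)}\ge\|\Pi\xi\|^2\big),\]
which equals one when $r(\xi)=0$. Define $\xi_n\in E$ by $\langle\xi_n,g\rangle=\sqrt nP_ng$ for $g\in E$.

Then $\|\Pi\xi_n\|^2$ is the quasi-likelihood ratio statistic of the binding inequalities, which is the usual quadratic approximation to the relative entropy statistic. The number $S(\xi_n)$ is the $p$-value of the conditional chi-squared test of Cox and Shi (2023), as computed by an analyst who knows the binding inequalities and their covariance.

\head{Theorem 3:} Let assumption~1 hold, with $\kappa\to\infty$ and $\kappa/\sqrt n\to0$. Suppose the sample is drawn from the law with density $1+\varphi/\sqrt n$ with respect to $P$, where $\varphi$ is bounded and $P\varphi=0$. Then $\PP(r=r(\xi_n))\to1$ and
\[p-S(\xi_n)\to0\quad\text{in probability}.\]

\head{Remark 3:} The vector $\xi_n$ is asymptotically normal, with identity covariance and mean equal to the projection of $\varphi$ on $E$. Neither the slack inequalities nor the auxiliary random numbers affect the limit. If the binding restrictions are all equalities, the test has the local power of the efficiently weighted chi-squared test.

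\head{Remark 4:} If the model implies a nontrivial equality, then $K$ contains a line and $r(\xi)\ge1$. The rejection probability then tends to $\alpha$ at each fixed $P$ in the null at which that equality is nondegenerate. If instead a single nondegenerate inequality binds, the limit is $\alpha/2$, as for the unrefined test of Cox and Shi. We do not obtain a finite sample version of their refinement.

\subsection{Power of the test}
The next result allows the system of inequalities to change with $n$.

\head{Theorem 4:} There are absolute constants $c,C>0$ with the following property. Let assumption~1 hold, with $\delta\le1/20$, and let $0<\beta<1/2$. Suppose that $\varepsilon=\max_jPg_j>0$ and that
\[\varepsilon_*:=\min\Big(\varepsilon,\frac{\varepsilon^2}{\delta}\Big)\ \ge\ C\sqrt{\frac{k+\log(1/\beta)}s}.\]
Then $p\le\exp(-cs\varepsilon_*^2)$ with probability at least $1-\beta-e^{-\kappa^2/2}$.
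\vskip6pt

For fixed $\alpha$ and $\beta$, the test therefore detects violations of order $\{(k+\kappa\sqrt k)/n\}^{1/2}$. The number of inequalities plays no role. In example~1 with finitely many outcomes, all the inequalities can be used, at a cost governed by the number of outcomes.

\section{Applications of the inference framework}
\subsection{Continuous outcomes}
By Theorem~2, the class of sets in example~1 can be enlarged at will without affecting validity. This gives a consistent test for any closed structure.

\head{Corollary 1:} Let $\mathcal Y=\R^{d_y}$, let the latent space be Polish, and let $\Gamma$ have a closed graph. Enumerate the finite unions of closed dyadic cubes, and apply the test to the first $d_n$ of them, where $d_n\to\infty$ and $d_n/n\to0$. Let $\kappa\to\infty$ and $\kappa/\sqrt n\to0$. The test has level $\alpha$ for every $n$, and its power tends to one against every $P$ that is incompatible with $(\Gamma,\nu)$.

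\subsection{Confidence regions}
If the functions $g_j$ depend on a parameter $\theta$, compute $p(\theta)$ for each value, using the same auxiliary random numbers if desired. By Theorem~2(ii), the region $\{\theta:p(\theta)>\alpha\}$ covers each point of the identified set with probability at least $1-\alpha$, for every $n$. No identification condition or constraint qualification is involved.

\subsection{Size of the violation}
The pivot of Theorem~2(i) is also exact when the model is false. Let $\hat t=\inf\{t:\pi(t)>\alpha\}$ on $\mathcal E\cap\{N\le n\}$, and $\hat t=-\infty$ otherwise.

\head{Corollary 2:} Under assumption~1, for any $P$, $\ \PP(\hat t\le\max_{j\ge1}Pg_j)\ge1-\alpha$.
\vskip6pt

In example~1, $4\hat t$ is thus a finite sample lower confidence bound for $\sup_A\{P(A)-\nu(\Gamma(A))\}$. This is the transportation cost by which Galichon and Henry measure misspecification.

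\section*{Conclusion}
For bounded moment inequalities, adaptation to the binding constraints does not require a normal approximation. The shadow prices of a random packing problem provide an exact pivot, and the associated test matches the conditional relative entropy test to first order.

Two limitations remain. The test is randomized, although the effect of the randomization vanishes under the conditions of Theorem~3. It also assumes independent and identically distributed observations, so it does not cover the dependent selection mechanisms allowed by Epstein, Kaido and Seo (2016) and Li and Henry (2022).

\section*{Appendix A: Additional concepts and results}
\subsection*{A1: Poisson processes}
A Poisson variable with mean $t$ exceeds $t+x$ with probability at most $\exp\{-x^2/(2t+2x/3)\}$. This gives $\PP(N>n)\le e^{-\kappa^2/2}$.

\head{Fact A1:} Consider a Poisson process with total mean $t$, and a class of sets of Vapnik--Chervonenkis dimension at most $D_0\ge1$. Let $\beta<1/2$ and $D_0+\log(1/\beta)\le t$. With probability at least $1-\beta$, the counts of all sets in the class differ from their means by at most $C\{t(D_0+\log(1/\beta))\}^{1/2}$, where $C$ is absolute.
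\vskip6pt

This follows by conditioning on the number of points and applying Theorems~2.6.7 and~2.14.1 of van der Vaart and Wellner (1996), the bounded differences inequality and Poisson concentration. We use it for the process $\{(Y_i,V_i)\}_{i\le N}$ and the class $\mathcal C$ of intersections of two sets of the form $\{f>0\}$, where $f$ is affine in $(g_1(y),\dots,g_d(y),v)$. The dimension of this class is $O(k+1)$.

\subsection*{A2: Projection on a polyhedral cone}
Let $K$ be a finitely generated cone in a Euclidean space $E$. For a face $F$, let $F^\diamond$ be the set of vectors in the polar of $K$ that are orthogonal to $F$. We use three standard facts of polyhedral duality.
\begin{itemize}
\item The spans of $F$ and $F^\diamond$ are orthogonal complements.
\item The sets $\operatorname{ri}F+F^\diamond$ partition $E$, and the first summand is the projection on $K$.
\item If $z\in\operatorname{ri}F^\diamond$, then $K\cap z^\perp=F$.
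\end{itemize}
Call $\xi$ \emph{regular} if $\xi\in\operatorname{ri}F+\operatorname{ri}F^\diamond$ for some face $F$, and $\Pi\xi$ is not in the span of fewer than $\dim F$ generators. The regular points form an open set of full Lebesgue measure, on which $F$ is locally constant.

\section*{Appendix B: Proofs of the results in the main text}
\subsection*{Reader's guide to the proofs}
Theorem~1 rests on one observation: once the observations are classified as retained, marginal or discarded, optimality in (\ref{dual}) involves neither the prices nor the discarded observations. Theorem~2 follows by passing to polar coordinates. Neither proof uses an approximation. Theorems~3 and~4 start from the population form of the optimality conditions, given in Lemma~2.

We abbreviate $a=|\hat\lambda|$, $w=w_{\hat\lambda}$ and $e=w-a=\sum_{j\ge1}\hat\lambda_jg_j$. Thus $3a/4\le w\le5a/4$. By complementary slackness, a solution $x$ of (\ref{primal}) equals one on $I$, vanishes outside $I\cup B$, and meets the constraints in $J$ with equality.

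\subsection*{Proof of Lemma 1}
Since $b>0$, the function $D$ has a minimizer. For fixed data, the minimum is a finite concave function of $b$ on the open positive orthant, and every minimizer is a supergradient of that function. A finite concave function is differentiable almost everywhere (Rockafellar, 1970, Theorem~25.5). As $b$ has a density, $\hat\lambda$ is almost surely unique.

Suppose a nonzero $\eta$ supported on $J$ satisfied $w_\eta(Y_i)=0$ for all $i\in B$. Then $D$ would be affine near $\hat\lambda$ along the feasible directions $\pm\eta$, contradicting uniqueness. Hence the matrix has rank $|J|$, which is at most $k+1$. If $|B|>|J|$, then $(V_i)_{i\in B}$ lies in a proper subspace determined by $B$, $J$ and the $Y_i$. Given $N$ there are finitely many pairs $(B,J)$, so this has probability zero.

If $a\ge2/5$, some constraint binds, so $\sum_ix_i\ge4m/5\ge0.76s$. Every $i$ with $x_i>0$ has $V_i\ge3a/4\ge0.3$. The number of such values is Poisson with mean $0.7s$, and the tail bound of appendix~A1 gives $e^{-s/400}$.

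\subsection*{Proof of Theorem 1}
Condition on $b$, and fix a nonempty $J$ with $q=|J|$. Say that two lists $y=(y_1,\dots,y_l)$ and $y'=(y'_1,\dots,y'_q)$ are \emph{$J$-optimal} if
\begin{equation}\label{opt}
\langle b,\eta\rangle-\sum_{i=1}^lw_\eta(y_i)+\sum_{i=1}^q\big(-w_\eta(y'_i)\big)_+>0
\end{equation}
for every nonzero $\eta\in\R^{d+1}$ with $\eta_j\ge0$ for $j\notin J$. Applying (\ref{opt}) to $\pm\eta$ shows that the matrix $M(y')=(X_j(y'_i))_{i\le q,j\in J}$ is then nonsingular.

Fix $N$ and disjoint index sets $I$ and $B$ of sizes $l$ and $q$, and let $y,y'$ be the corresponding observations. Suppose that $\lambda\in\Lambda_J$ satisfies
\begin{equation}\label{class}
V_i>w_\lambda(Y_i)\ \text{ on }I,\qquad V_i=w_\lambda(Y_i)\ \text{ on }B,\qquad V_i<w_\lambda(Y_i)\ \text{ elsewhere}.
\end{equation}
Then the left side of (\ref{opt}) is the derivative of $D$ at $\lambda$ in the feasible direction $\eta$. Since $D$ is convex and piecewise linear, $\lambda$ is its unique minimizer if and only if $(y,y')$ is $J$-optimal. So, up to a null set, the program returns $(J,I,B)$ with $a<4/5$ exactly when $(y,y')$ is $J$-optimal and (\ref{class}) holds for some $\lambda\in\Lambda_J$.

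We now integrate over this event. On $\Lambda_J$ we have $0<w_\lambda<1$.
\begin{itemize}
\item The values indexed by $B$ equal $M(y')\lambda_J$. Changing variables from these values to $\lambda$ contributes $|\det M(y')|\,d\lambda$.
\item The values indexed by $I$ contribute $\prod_{i\le l}(1-w_\lambda(y_i))$.
\item Each of the other $N-l-q$ pairs $(Y_i,V_i)$ appears only in the condition $V_i<w_\lambda(Y_i)$, and contributes $Pw_\lambda$.
\end{itemize}
Summing over the choices of $I$ and $B$, and then over $N$, gives
\[\sum_{N\ge l+q}\frac{e^{-s}s^N}{N!}\,\frac{N!}{l!\,q!\,(N-l-q)!}\,(Pw_\lambda)^{N-l-q}=\frac{e^{-s}s^{l+q}}{l!\,q!}\,e^{sPw_\lambda}.\]
The joint density of $(J,y,y',\hat\lambda)$ on this event, with respect to $P^{\otimes l}\otimes P^{\otimes q}\otimes d\lambda$, is therefore
\[\Big[\frac{e^{-s}s^{l+q}}{l!\,q!}\,|\det M(y')|\,1_{\{(y,y')\text{ is }J\text{-optimal}\}}\Big]\ e^{sPw_\lambda}\prod_{i\le l}\big(1-w_\lambda(y_i)\big).\]
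The bracket does not depend on $\lambda$, and $Pw_\lambda=|\lambda|+\sum_j\lambda_jPg_j$. This proves (\ref{law}).

\subsection*{Proof of Theorem 2}
(i) Condition on $\mathcal S$ and $\mathcal E$. Write $(\hat\lambda_j)_{j\in J\setminus\{0\}}=R\omega$ with $\omega$ in the unit simplex. The Jacobian of this change of variables is proportional to $R^{r-1}$. If $0\in J$, also replace $\hat\lambda_0$ by $a$, which has unit Jacobian.

Condition further on $\omega$, and on $a$ when $0\in J$. This fixes $\bar g$, $\lambda^c$ and the ray. By Theorem~1, $R$ then has a density on an interval $(0,\bar R)$, equal up to a constant to $R^{r-1}$ times (\ref{law}). Here $\bar R=a$ if $0\in J$, and $\bar R=4/5$ otherwise. The last factor of (\ref{law}) is $e^{sRP\bar g}$. Rescaling the variable of integration by the observed $R$ shows that $\pi(P\bar g)$ is the upper tail probability of this density at $R$. It is therefore uniform.

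(ii) Exponential tilting has a monotone likelihood ratio, so $\pi(t)$ is increasing in $t$. Under $\mathrm H_0$ we have $P\bar g\le0$. Hence $p\le\alpha$ implies that $\mathcal E$ occurs and $\pi(P\bar g)\le\alpha$, which has probability $\alpha\PP(\mathcal E)$.

(iii) The event that $Pg_j=0$ for all $j\in J$ is determined by $\mathcal S$, and on it $P\bar g=0$. Apply (i), and subtract the probabilities of $\{N>n\}$ and $\{a\ge4/5\}$.

\subsection*{Lemma 2}
Let $\zeta\ge(k+1)/s$. Suppose that $a<2/5$ and that the counts of all sets in $\mathcal C$ are within $s\zeta$ of their means. Then, with $C$ absolute and $P$ the law of the data,
\begin{align}
P[wX_j]&\ge\delta+Pg_j-C\zeta,\qquad j=0,\dots,d,\label{feas}\\
Pw^2&\le Pe+a(\delta+C\zeta).\label{slack}
\end{align}

\subsection*{Proof of Lemma 2}
Let $f$ be a ratio of two affine functions of $(g_1,\dots,g_d)$, with positive denominator. Write $f=\int_0^\infty(1_{\{f>t\}}-1_{\{f<-t\}})\,dt$. The intersection of each of these level sets with $\{v>w(y)\}$ belongs to $\mathcal C$. Hence
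\begin{equation}\label{dev}
\Big|\sum_{i\in I}f(Y_i)-sP[(1-w)f]\Big|\le2s\zeta\|f\|_\infty.
\end{equation}
Put $F_j=\sum_{i\in I}X_j(Y_i)$. By feasibility, complementary slackness and $|B|\le k+1$,
\begin{equation}\label{kkt}
F_j\le m+1\ \text{ for all }j,\qquad F_j\ge m-\tfrac54(k+1)\ \text{ for }j\in J.
\end{equation}
The first bound, with $f=X_j$ in (\ref{dev}), gives (\ref{feas}). Multiplying the second by $\hat\lambda_j$, summing, and taking $f=w$ gives $P[(1-w)w]\ge a(1-\delta-C\zeta)$. Since $Pw=a+Pe$, this is (\ref{slack}).

\subsection*{Proof of Theorem 3}
We have $s/n\to1$, $\delta\to0$, $\delta\sqrt n\to\infty$ and $\PP(N>n)\to0$. Statements below hold with probability tending to one, and constants may depend on $P$, $\varphi$ and the $g_j$. Inner products are those of $L^2(P)$. Any linear relation among the $g_j$ that holds $P$-almost surely also holds on the sample.

\vskip4pt\noindent[a] \emph{Size of the prices.} Apply Lemma~2 to the sampling law, with $\zeta=O_p(n^{-1/2})$. Under that law the mean of $e$ is at most $O(n^{-1/2})a$. As $w\ge3a/4$, (\ref{slack}) gives $a\le4\delta$. Inequality (\ref{feas}) with $j=0$ gives $a\ge\delta/2$. If $Pg_j<0$, then $s^{-1}\sum_{i\le N}X_j(Y_i)\to1+Pg_j<1$, whereas $m/s\to1$, so $j\notin J$. Hence $u=se/\sqrt n$ belongs to $K$.

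\vskip4pt\noindent[b] \emph{Linearization.} For a binding $j$, let
\[G_j=F_j-F_0=\sum_{i\le N}g_j(Y_i)-\sum_{i\le N}1_{\{V_i\le w(Y_i)\}}g_j(Y_i).\]
The first sum is $nP_ng_j+o_p(\sqrt n)$, because $N/n\to1$. The second involves only points with $V_i\le5\delta$. These form a Poisson process of total mean $5\delta s=o(n)$. Applying Fact~A1 to that process, as in (\ref{dev}), shows that the second sum is $sP[wg_j]+o_p(\sqrt n)$. Since $Pg_j=0$, we have $P[wg_j]=P[eg_j]$, and so
\begin{equation}\label{lin}
G_j/\sqrt n=\langle\xi_n-u,g_j\rangle+o_p(1).
\end{equation}

\vskip4pt\noindent[c] \emph{Constraint $0$ is active.} No convex combination $\sum_jc_jg_j$ of the active inequalities vanishes $P$-almost surely. Otherwise we would have $\sum_ix_i=\sum_jc_jb_j>b_0$. There are finitely many possible sets $J$, so compactness of the simplex gives $\sqrt nR\le C\|u\|$.

By (\ref{kkt}), $G_j\ge-C$ for active $j$. Multiplying (\ref{lin}) by $s\hat\lambda_j/\sqrt n$ and summing yields $\|u\|^2\le\|u\|(\|\xi_n\|+o_p(1))$. Thus $u=O_p(1)$ and $R=O_p(n^{-1/2})$. Since $a\ge\delta/2$, it follows that $\hat\lambda_0=a-R>0$ and $\bar\rho\to\infty$.

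\vskip4pt\noindent[d] \emph{Identification of the projection.} As $0\in J$, (\ref{kkt}) gives $G_j\le C$ for all $j$, and $|G_j|\le C$ for active $j$. By (\ref{lin}), $\langle\xi_n-u,g_j\rangle\le o_p(1)$ for all binding $j$, and this inner product is $o_p(1)$ for active $j$. In particular, $\langle\xi_n-u,u\rangle=o_p(1)$.

By Carath\'eodory's theorem, $\Pi\xi_n$ is a nonnegative combination of linearly independent generators. Its coefficients are therefore $O_p(1)$, and
\[\|u-\Pi\xi_n\|^2=\langle\xi_n-\Pi\xi_n,u-\Pi\xi_n\rangle+\langle\xi_n-u,\Pi\xi_n-u\rangle\le o_p(1).\]

\vskip4pt\noindent[e] \emph{Degrees of freedom.} The limit law of $\xi_n$ has a density on $E$. Up to an arbitrarily small probability, we may therefore confine $\xi_n$ to a compact set of regular points. Let $F$ be the face associated with $\xi_n$.

On the compact set, $\langle\xi_n-\Pi\xi_n,g_j\rangle$ is bounded away from zero for generators outside $F$. By [d], the active generators lie in $F$. They are linearly independent by Lemma~1, so $r\le\dim F$. On the same set, $\Pi\xi_n$ is bounded away from every span of fewer than $\dim F$ generators. Since $u$ lies in the span of the active generators, $r\ge\dim F$. Hence $r=r(\xi_n)$.

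\vskip4pt\noindent[f] \emph{The $p$-value.} If $r=0$, then $p=S(\xi_n)=1$. Otherwise $\|\Pi\xi_n\|$ is bounded away from zero on the compact set, and
\[L(\rho)\ \propto\ \rho^{r-1}\prod_{i\in I}\Big(1-\frac{\rho\,e(Y_i)}{1-a}\Big).\]
We have $\max_i|e(Y_i)|\le R\to0$ and $\sum_Ie(Y_i)=\sum_j\hat\lambda_jG_j=O(R)$. Because $I$ omits only $o_p(n)$ observations, we also have $\sum_Ie(Y_i)^2=\|\Pi\xi_n\|^2+o_p(1)$.

The logarithm of the product is thus $-\rho^2\|\Pi\xi_n\|^2/2+o_p(1)$, uniformly on bounded intervals. It is concave in $\rho$, which gives a uniform exponential bound on the tails of both integrals in $\pi(0)$. Their ratio is therefore $S(\xi_n)+o_p(1)$.

\subsection*{Proof of Theorem 4}
Let $\zeta=C_0\{(k+\log(1/\beta))/s\}^{1/2}$. Take $C_0$ large, and the constant in the theorem much larger, so that $\zeta/\varepsilon_*$ is as small as we need. By Fact~A1 and Lemma~1, the hypotheses of Lemma~2 hold with probability at least $1-\beta$, and $k+1\le s\zeta^2$. We work on that event and assume $N\le n$. In particular, $w\le1/2$.

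\vskip4pt\noindent[a] \emph{The active inequalities are violated on average.} Choose $j$ with $Pg_j=\varepsilon$, and let $\sigma=\min(1,\varepsilon/\delta)$. Then $\sigma\varepsilon=\varepsilon_*$ and $\delta\sigma^2\le\varepsilon_*$. Averaging (\ref{feas}) for the indices $j$ and $0$ gives
\[P[w(1+\sigma g_j)]\ge\delta+\varepsilon_*-C\zeta.\]
Moreover, $P(1+\sigma g_j)^2\le1+2\varepsilon_*+\sigma^2/16$. Put $z=(Pw^2)^{1/2}$. By the Cauchy--Schwarz inequality and $\delta+\varepsilon_*\le0.3$,
\[z\ge(\delta+\varepsilon_*-C\zeta)(1-\varepsilon_*-\sigma^2/32)\ge\delta+\varepsilon_*/2.\]
Hence $a\ge4z/5\ge2\varepsilon_*/5$.

Let $\mu=Pe/a$, so that $z\ge Pw=a(1+\mu)$. By (\ref{slack}),
\[\mu+\delta+C\zeta\ge z^2/a\ge z(1+\mu).\]
It follows that $\mu(1-z)\ge z-\delta-C\zeta\ge\varepsilon_*/3$, and so $\mu\ge\varepsilon_*/3$. In particular $r\ge1$, and $\mathcal E$ occurs.

\vskip4pt\noindent[b] \emph{The density decreases steeply along the ray.} The function $\ell=\log L$ is concave. Put $f=w-|\lambda^c|$, so that $\|f\|_\infty\le5a/4$. Then
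\[-\ell'(1)=\sum_{i\in I}\frac{f(Y_i)}{1-w(Y_i)}-s(a-|\lambda^c|)-(r-1).\]
Apply (\ref{dev}) to $f/(1-w)$, and note that $Pf-(a-|\lambda^c|)=a\mu$. Since $r\le k+1\le s\zeta^2$, we obtain
\[-\ell'(1)\ge sa(\mu-C\zeta)-r\ge sa\varepsilon_*/4.\]
For $\rho\in[1/2,1]$ we have $w_{\lambda(\rho)}\le1/2$, and therefore
\[-\ell''(\rho)\le4r+4|I|\,\|f\|_\infty^2\le Csa^2.\]
Take $h=c_1\varepsilon_*/a$, with $c_1$ a small absolute constant, so that $h\le1/2$. Taylor's formula gives $\ell(1-h)-\ell(1)\ge cs\varepsilon_*^2$. By concavity, $L(\rho)\le e^{-cs\varepsilon_*^2}L(\rho-h)$ for all $\rho\in[1,\bar\rho)$. Integrating over this interval yields $p\le e^{-cs\varepsilon_*^2}$.

\subsection*{Proof of Corollary 1}
The level follows from Theorem~2. If $P$ is incompatible with the structure, then $P(A)>\nu(\Gamma(A))$ for some Borel set $A$. By inner regularity, we may take $A$ compact. Let $A_l$ be the union of the closed dyadic cubes of side $2^{-l}$ that meet $A$. These compact sets decrease to $A$. Because the graph is closed, the closed sets $\Gamma(A_l)$ decrease to $\Gamma(A)$. Hence $P(A_l)>\nu(\Gamma(A_l))$ for some $l$.

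For large $n$ this set is among those tested, so $\varepsilon$ is bounded away from zero and $\varepsilon_*=\varepsilon$. Since $k\le d_n=o(n)$, Theorem~4 applies for every fixed $\beta$.

\subsection*{Proof of Corollary 2}
If $\hat t>\max_{j\ge1}Pg_j$, then $\mathcal E$ occurs and $\hat t>P\bar g$, so that $\pi(P\bar g)\le\alpha$. By Theorem~2(i), this has probability at most $\alpha$.

\section*{References}
\begingroup\small\parindent=0pt\parskip=3pt

Al Mohamad, D., van Zwet, E., Cator, E., and Goeman, J. (2020). Adaptive critical value for constrained likelihood ratio testing. \emph{Biometrika}, 107.

Andrews, D., and Shi, X. (2013). Inference based on conditional moment inequalities. \emph{Econometrica}, 81.

Andrews, D., and Soares, G. (2010). Inference for parameters defined by moment inequalities using generalized moment selection. \emph{Econometrica}, 78.

Artstein, Z. (1983). Distributions of random sets and random selections. \emph{Israel Journal of Mathematics}, 46.

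Bahadur, R., and Savage, L. (1956). The nonexistence of certain statistical procedures in nonparametric problems. \emph{Annals of Mathematical Statistics}, 27.

Beresteanu, A., Molchanov, I., and Molinari, F. (2011). Sharp identification regions in models with convex moment predictions. \emph{Econometrica}, 79.

Campi, M., and Garatti, S. (2008). The exact feasibility of randomized solutions of uncertain convex programs. \emph{SIAM Journal on Optimization}, 19.

Canay, I. (2010). EL inference for partially identified models: Large deviations optimality and bootstrap validity. \emph{Journal of Econometrics}, 156.

Chernozhukov, V., Chetverikov, D., and Kato, K. (2019). Inference on causal and structural parameters using many moment inequalities. \emph{Review of Economic Studies}, 86.

Cox, G., and Shi, X. (2023). Simple adaptive size-exact testing for full-vector and subvector inference in moment inequality models. \emph{Review of Economic Studies}, 90.

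Ekeland, I., Galichon, A., and Henry, M. (2010). Optimal transportation and the falsifiability of incompletely specified economic models. \emph{Economic Theory}, 42.

Epstein, L., Kaido, H., and Seo, K. (2016). Robust confidence regions for incomplete models. \emph{Econometrica}, 84.

Galichon, A., and Henry, M. (2006). Inference in incomplete models. arXiv:2102.12257.

Kaido, H., and Zhang, Y. (2025). Universal inference for incomplete discrete choice models. Working paper.

Koenker, R., and Bassett, G. (1978). Regression quantiles. \emph{Econometrica}, 46.

Li, L., and Henry, M. (2022). Finite-sample inference in partially identified and incomplete models. arXiv:2204.00473.

Owen, A. (2001). \emph{Empirical Likelihood}. Chapman and Hall.

Rockafellar, R. T. (1970). \emph{Convex Analysis}. Princeton University Press.

Romano, J., Shaikh, A., and Wolf, M. (2014). A practical two-step method for testing moment inequalities. \emph{Econometrica}, 82.

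Romano, J., and Wolf, M. (2000). Finite sample nonparametric inference and large sample efficiency. \emph{Annals of Statistics}, 28.

Tian, X., and Taylor, J. (2018). Selective inference with a randomized response. \emph{Annals of Statistics}, 46.

van der Vaart, A., and Wellner, J. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.

Waudby-Smith, I., and Ramdas, A. (2024). Estimating means of bounded random variables by betting. \emph{Journal of the Royal Statistical Society, Series B}, 86.

\endgroup
\end{document}
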